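\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}

\begin{document}

\title[An elementary proof of the interior Hessian estimate]
{An elementary proof of the interior Hessian estimate for the quadratic Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using only calculus, of the interior Hessian estimate
for $\sigma_2(D^2u)=1$ in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the quadratic Hessian equation
\begin{equation}\label{eqn.sigma-2}
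\sigma_2(D^2u)=\frac12\left((\Delta u)^2-|D^2u|^2\right)=1,
\end{equation}
where $|M|^2=\sum_{i,j}M_{ij}^2$.
Li--Wu \cite{LW26a} recently proved that its solutions satisfy an interior
Hessian estimate in all dimensions.
By applying the second derivative test to a function of two points,
we recover their theorem, with an explicit constant.

\begin{theorem}\label{thm.main}
Let $n\geq2$, and let $u\in C^3(B_2)$ be a solution of \eqref{eqn.sigma-2}
in $B_2\subset\R^n$. Then
\[
\|D^2u\|_{L^\infty(B_{1/2})}
\leq\exp\left(C(n)\big(1+\|u\|_{L^\infty(B_2)}^2\big)\right).
\]
\end{theorem}

\begin{remark}
The proof quotes no result from the theory of elliptic equations.
In particular, the gradient bound that it needs, which is due to
Trudinger \cite{T97} and Chou--Wang \cite{CW01}, is proved again below.
\end{remark}

\begin{remark}
The bound for the Hessian in terms of the gradient carries over to positive
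$C^1$ right-hand sides $f(x)$; see Remark \ref{rmk.f}.
\end{remark}

\medskip

For $n=2$ the estimate is due to Heinz \cite{H59},
for $n=3$ to Warren--Yuan \cite{WY09},
and for $n=4$ to Shankar--Yuan \cite{SY25}.
In higher dimensions it was first obtained under convexity-type hypotheses, by
Guan--Qiu \cite{GQ19}, McGonagle--Song--Yuan \cite{MSY19},
Shankar--Yuan \cite{SY20} and Mooney \cite{M21}.

Li--Wu \cite{LW26a} removed these hypotheses.
They solve an auxiliary Dirichlet problem by \cite{CNS85},
separate its solution from $u$ by an integral estimate and a chain of barriers,
and conclude with the Pogorelov estimate of \cite{CW01}.
Variants and extensions of this scheme appear in \cite{CZZ26,QY26,LW26b}.

The work closest to ours is that of Hung--Liu--Trudinger \cite{HLT26}.
They need neither a comparison solution nor a Pogorelov estimate.
Instead they maximize, over collinear triples of points,
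a second difference of $u$ corrected by a logarithmic profile
and a quadratic localization term.
Their theorem allows Dini continuous right-hand sides, which we do not treat.
They also report an earlier two-point argument of theirs for $C^1$ right-hand sides,
which differentiates the equation once and gives a modulus of continuity for $Du$.
We know that argument only from its description in \cite[Section 1]{HLT26},
so the comparison below is with the three-point proof.

\medskip

Our proof bounds the first-order Taylor remainder of $u$. We show that
\[
\Phi(x,y):=u(y)-u(x)-Du(x)\cdot(y-x)-r\left(\omega(r)+K|y|^2\right)\leq0,
\qquad r=|y-x|,
\]
where $\omega''=-N(\omega')^2$ and $N$ is large.
At a positive maximum, $y-x$ is an eigenvector of $D^2u(x)$,
because the localization term involves $y$ alone.
In this direction, the second derivative of $u$ is at least some number
$c\approx\omega'(r)$ at $x$, and falls short of $c$ by a multiple of $Nrc^2$ at $y$.
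Now the ellipticity of the equation is at least of order $c^{-2}$
in any direction in which the second derivative is at most $c$.
The gap therefore yields a gain of order $Nr$,
which exceeds the loss of order $Kr$ caused by the localization.

\medskip

The logarithmic profile and the form of the localization term
appear in \cite{HLT26}.
In fact, $\Phi$ is obtained from their function by letting the middle point
tend to an endpoint, normalizing, and deleting the localization at that endpoint.
The Taylor remainder is also the analogue for graphs of the two-point function in
the noncollapsing estimates of Andrews \cite{A12} and
Andrews--Langford--McCoy \cite{ALM13},
and our proof of the gradient bound follows the method of Ishii--Lions \cite{IL90}.
What we add is the combination of the eigenvector property with the
matrix inequality of Lemma \ref{lem.matrix}.
Together they replace the gradient identities, the trace and coercivity estimates,
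and the reflected variation of \cite[Section 2]{HLT26}.

\section{Preliminaries}

Equation \eqref{eqn.sigma-2} says that $(\Delta u)^2=2+|D^2u|^2$.
On a ball, $\Delta u$ therefore has a constant sign.
After replacing $u$ by $-u$ if necessary, the equation takes the familiar form
\begin{equation}\label{eqn.G}
G(D^2u)=0,\qquad G(M):=\tr M-\sqrt{2+|M|^2}.
\end{equation}
The function $G$ is smooth, concave and orthogonally invariant
on the whole space of symmetric matrices, and its derivatives satisfy
\begin{equation}\label{eqn.elliptic}
G^{ij}(M)=\delta_{ij}-\frac{M_{ij}}{\sqrt{2+|M|^2}},
\qquad 0<\big(G^{ij}(M)\big)<2I.
\end{equation}
We write $M'$ for the upper left $(n-1)\times(n-1)$ block of $M$.
We need just one more algebraic fact.

\begin{lemma}\label{lem.matrix}
Let $c\geq1$ and $\delta>0$. If $G(Y)=0$ and $Y_{nn}\leq c-6nc^2\delta$, then
\[
G(Z)\geq2\delta,\qquad\text{where}\quad
Z:=\begin{pmatrix}Y'-\delta I'&0\\0&c\end{pmatrix}.
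\]
\end{lemma}

\begin{proof}
If $M_{nn}\leq c$, then, since $|M|\geq|M_{nn}|$ and $t/\sqrt{2+t^2}$ is increasing,
\begin{equation}\label{eqn.Gnn}
G^{nn}(M)\geq1-\frac{c}{\sqrt{2+c^2}}\geq\frac1{2+c^2}\geq\frac1{3c^2}.
\end{equation}
We pass from $Y$ to $Z$ in three steps.
Deleting the off-diagonal entries of the last row and column does not decrease $G$.
Raising the corner entry from $Y_{nn}$ to $c$ increases $G$ by at least $2n\delta$,
by \eqref{eqn.Gnn}.
Subtracting $\delta$ from the other diagonal entries decreases $G$ by at most
$2(n-1)\delta$, by \eqref{eqn.elliptic}.
\end{proof}

\section{Proof of the theorem}

In the next two lemmas, $u\in C^3(\ol{B_1})$ is a solution of \eqref{eqn.G}.
For $x,y\in\ol{B_1}$ we write
\[
r:=|y-x|,\qquad X:=D^2u(x),\qquad Y:=D^2u(y).
\]

\subsection{A bound for the gradient}

\begin{lemma}\label{lem.gradient}
If $H\geq1$ and $|u|\leq H/8$ in $B_1$, then $|Du(0)|\leq28nH$.
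\end{lemma}

\begin{proof}
Let $L:=7nH$. It suffices to show that
\[
\Psi(x,y):=u(y)-u(x)-L(4r-r^2)-H|y|^2\leq0
\quad\text{on }\ol{B_1}\times\ol{B_1},
\]
since $y=0$ then gives $u(0)-u(x)\leq4L|x|$.

Suppose that $\Psi$ has a positive maximum at $(x,y)$.
Then $r>0$ and $2Lr+H|y|^2<H/4$.
Hence $r<1/2$ and $|y|<1/2$, so both points are interior.
Rotate the coordinates so that $y-x=re_n$, and put
$\xi':=\xi-\xi_ne_n$ for $\xi\in\R^n$.
Under the variations $(x,y+te_n)$ and $(x+\xi,y+\xi')$,
the distance $r$ becomes $r+t$ and $r-\xi_n$, respectively.
The second derivative test in $t$ and in $\xi$ gives
\[
Y_{nn}\leq2H-2L\leq-12nH,
\qquad
X\geq\begin{pmatrix}Y'-2HI'&0\\0&2L\end{pmatrix}.
\]
So Lemma \ref{lem.matrix} applies with $c=1$ and $\delta=2H$, and $X\geq Z$.
By \eqref{eqn.elliptic}, $0=G(X)\geq G(Z)>0$, a contradiction.
\end{proof}

\medskip

We now repeat this argument with the Taylor remainder in place of $u(y)-u(x)$.

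\subsection{A bound for the Hessian}

\begin{lemma}\label{lem.hessian}
If $K\geq1$ and $|Du|\leq K/8$ in $B_1$, then $|D^2u(0)|\leq8nKe^{30nK^2}$.
\end{lemma}

\begin{proof}
Set
\[
N:=120nK,\qquad
\Lambda:=4Ke^{NK/4},\qquad
\omega(r):=\frac1N\log(1+N\Lambda r).
\]
Then, for $r\geq0$,
\begin{equation}\label{eqn.omega}
\omega'=\Lambda e^{-N\omega},\qquad
\omega''=-N(\omega')^2,\qquad
Nr\omega'<1,\qquad
r\omega'\leq\omega\leq\Lambda r.
\end{equation}
It suffices to show that
\[
\Phi(x,y):=u(y)-u(x)-Du(x)\cdot(y-x)-r\left(\omega(r)+K|y|^2\right)\leq0
\quad\text{on }\ol{B_1}\times\ol{B_1}.
\]
Indeed, taking $y=0$ and letting $x\to0$ then gives $D^2u(0)\leq2\Lambda I$,
and so $|D^2u(0)|<\Delta u(0)\leq2n\Lambda$ by \eqref{eqn.G}.

Suppose that $\Phi$ has a positive maximum at $(x,y)$, and put $q:=\omega'(r)$.
The Taylor remainder is at most $Kr/4$, so $r>0$ and $\omega(r)+K|y|^2<K/4$.
By \eqref{eqn.omega},
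\[
|y|<\frac12,\qquad q>4K,\qquad r<\frac1{Nq}<\frac12.
\]
In particular, both points are interior. The condition $D_x\Phi=0$ reads
\[
X(y-x)=\left(q+\frac{\omega(r)+K|y|^2}{r}\right)(y-x).
\]
We may therefore choose orthonormal coordinates in which
$y-x=re_n$ and $X$ is diagonal. Put
\[
c:=2q+4Kx_n,\qquad\text{so that}\quad 1\leq q\leq c\leq3q.
\]
Since $\omega(r)\geq rq$ and $|y|^2\geq(x_n+r)^2\geq4rx_n$, we have
\begin{equation}\label{eqn.Xnn}
X_{nn}\geq\max\{2q,c\}.
\end{equation}
The second derivative test along $(x+te_i,y+te_i)$ for $i<n$,
along $(x+te_n,y)$, and along $(x,y+te_n)$ gives, in this order,
\begin{align}
Y_{ii}-2Kr-X_{ii}&\leq r\,u_{iin}(x)\qquad(i<n),\label{eqn.both}\\
X_{nn}-2q+Nrq^2&\leq r\,u_{nnn}(x),\label{eqn.x}\\
Y_{nn}&\leq2q-Nrq^2+4Ky_n+2Kr.\label{eqn.y}
\end{align}
Let $\delta:=2Kr$. By \eqref{eqn.y} and $y_n=x_n+r$,
\[
c-Y_{nn}\geq Nrq^2-6Kr\geq108nKrq^2\geq6nc^2\delta,
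\]
so Lemma \ref{lem.matrix} applies. Its matrix $Z$ satisfies
\[
Z_{ii}-X_{ii}\leq r\,u_{iin}(x)\qquad\text{for all }1\leq i\leq n.
\]
For $i<n$ this is \eqref{eqn.both}.
For $i=n$, \eqref{eqn.Xnn} and \eqref{eqn.x} give $c-X_{nn}\leq0\leq r\,u_{nnn}(x)$.
Now $G$ is concave, $G(X)=0$, and $(G^{ij}(X))$ is diagonal and positive. Hence
\begin{equation}\label{eqn.final}
4Kr\leq G(Z)
\leq\sum_{i=1}^nG^{ii}(X)(Z_{ii}-X_{ii})
\leq r\sum_{i=1}^nG^{ii}(X)\,u_{iin}(x)
=r\,\partial_n\big[G(D^2u)\big](x)=0,
\end{equation}
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

We may assume that $u$ is bounded and solves \eqref{eqn.G}.
Let $H:=1+32\|u\|_{L^\infty(B_2)}$.
For each $z\in B_{3/2}$, the function $x\mapsto4u(z+x/2)$ satisfies the hypotheses of
Lemma \ref{lem.gradient}, so $|Du(z)|\leq14nH$.
For each $z\in B_{1/2}$, Lemma \ref{lem.hessian} then applies to
$x\mapsto u(z+x)$ with $K:=112nH$, and gives
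\[
|D^2u(z)|\leq8nKe^{30nK^2}
\leq\exp\left(C(n)\big(1+\|u\|_{L^\infty(B_2)}^2\big)\right).
\]
The theorem follows. \qed

\begin{remark}\label{rmk.f}
Lemma \ref{lem.hessian} holds, with the same constants, for solutions
$u\in C^3(\ol{B_1})$ of $\sigma_2(D^2u)=f(x)$ with $\Delta u>0$,
provided that $f\geq1$ and $|Df|\leq K$.
To see this, let
\[
G_z(M):=\tr M-\sqrt{2f(z)+|M|^2}.
\]
The proof of Lemma \ref{lem.matrix} applies to each $G_z$, and $|D_zG_z(M)|\leq K$.
The only step that changes is \eqref{eqn.final}, which becomes
\[
4Kr\leq G_y(Z)\leq G_x(Z)+Kr
\leq r\sum_{i=1}^nG_x^{ii}(X)\,u_{iin}(x)+Kr\leq2Kr.
\]
This is again a contradiction.
\end{remark}

\end{document}
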